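\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\I}{{\mathbf I}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\Zed}{{\mathbb Z}}
\newcommand{\Prime}{{\mathcal P}}
\newcommand{\Cu}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\tK}{{\hat{\mathcal K}}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\EC}{{\mathrm{EC}}}
\newcommand{\Diff}{{\mathrm{Diff}}}
\newcommand{\Br}{{\mathrm{Br}}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\DeclareMathOperator{\intr}{int}

\title{Little cubes and knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Budney's theorem that the space of long knots in
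$\Real^3$ is homotopy equivalent, by means of his operad action, to the free
little $2$-cubes object on the space of prime knots. General theorems on Haken
manifolds convert paths of knots into isomorphisms of knot groups. Pulling one
summand through another then becomes conjugation by a longitude, and freeness
follows by minimizing a sum of distances in a tree. The proof uses neither the
Jaco-Shalen-Johannson decomposition nor Seifert-fibred manifolds, and it
yields the uniqueness of prime decompositions as a corollary.
\end{abstract}

\section{Introduction}

Artin \cite{Artin} identified the braid group with the group of those
automorphisms of a free group $\langle x_1,\dots,x_n\rangle$ which permute the
conjugacy classes of the $x_i$ and fix the product $x_1\cdots x_n$. His method
was to apply elementary braids to an automorphism until it could be shortened
no further. In this paper the same method, applied to the longitudes of the
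summands of a knot, is used to prove Budney's freeness theorem for the space
$\K$ of long knots in $\Real^3$.

In \cite{Budney}, Budney constructed an action of the operad $\Cu_2$ of little
$2$-cubes on a space $\tK\simeq\K$ of thickened long knots. He proved that the
resulting map
$$\kappa:\ \Cu_2(\Prime\sqcup\{*\})=\bigsqcup_{n\ge0}
  \Cu_2(n)\times_{S_n}\Prime^n\longrightarrow\tK$$
is a homotopy equivalence, where $\Prime\subset\tK$ consists of the prime
knots. The action is recalled in Theorem \ref{action}, and the freeness
statement is Theorem \ref{freeness}.

The proof has three steps. First, $\tK$ is aspherical, and a homotopy class of
paths in $\tK$ is the same thing as an isomorphism of knot groups preserving
meridian and longitude (Proposition \ref{paths}). Second, exchanging two
adjacent cubes conjugates the group of one summand by the longitude of the
other (Lemma \ref{exchange}). Third, by such exchanges any isomorphism between
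the groups of two sums of primes, preserving meridian and longitude, can be
made to respect the summands one by one (Proposition \ref{straighten}).

The proof in \cite{Budney} also reduces to fundamental groups, but it computes
them by cutting up the knot complement. It requires Schubert's uniqueness
theorem \cite{Schubert}, the JSJ-decomposition, a classification of the
Seifert-fibred pieces that can occur, the homotopy type of spaces of
incompressible tori, and a comparison of several groups of diffeomorphisms of
a punctured disc and of its product with a circle. This produces an abstract
equivalence, which must then be matched with $\kappa$. None of these steps
occurs here. The extensions of the theorem to splicing and to string links
\cite{Splicing,BK,BD} also work by cutting complements along surfaces, and we
know of no earlier proof of the theorem that avoids the JSJ-decomposition.

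We keep two general inputs of \cite{Budney}: the Smale conjecture, and the
theorem of Hatcher and Ivanov on diffeomorphisms of Haken manifolds. With the
latter we use its $\pi_0$ counterpart, due to Waldhausen. These results make
no distinction between prime and composite knots, and they enter only in
Proposition \ref{paths}. Beyond textbook knot theory, the one other
$3$-dimensional tool is Stallings' construction of a surface from an action on
a tree, an application of the loop theorem.

Several of the ideas are borrowed. The fibration which shows that $\tK$ is
aspherical is Hatcher's \cite{HatcherKnots}. Studying a loop of embeddings
through its effect on the group of the complement goes back to Dahm (see
\cite{Goldsmith}); for closed knots, Corrigan and Nonino \cite{CN} relate this
homomorphism to Waldhausen's theorem. The closest precedent for our approach
is the work of Gramain \cite{Gramain}, who found pure braid groups inside
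fundamental groups of knot spaces by algebraic arguments. The formula in
Lemma \ref{exchange} is a relative of the Artin type representations of Crisp
and Paris \cite{CP}. Lemma \ref{factors} follows the usual proof of uniqueness
for free product decompositions, and Proposition \ref{straighten} adapts the
cancellation arguments of Nielsen and Artin to a Bass-Serre tree.

\section{The action of little cubes on spaces of embeddings}

The definitions and results of this section are Budney's \cite{Budney}. We
include the short proofs, so that nothing below depends on that paper. Spaces
of smooth maps carry the weak $C^\infty$-topology. We write $\I=[-1,1]$,
$\Real^3=\Real\times\mathbb C$ and $X=\Real\times D^2$.

\begin{defn}
\begin{itemize}
\item $\K$ is the space of smooth embeddings $\Real\to\Real^3$ which agree with
$t\mapsto(t,0)$ outside $\I$.
\item For a compact manifold $M$, $\EC(k,M)$ is the space of smooth
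self-embeddings of $\Real^k\times M$ which are the identity outside
$\I^k\times M$.
\item A little $k$-cube is a product of $k$ increasing affine maps $\I\to\I$.
The space $\Cu_k(n)$ consists of the $n$-tuples of little $k$-cubes whose images
have disjoint interiors. These spaces form an operad under substitution
\cite{May}.
\item For a little $(k+1)$-cube $L$, let $L^\pi$ be the product of its first $k$
factors, extended affinely to $\Real^k$. For $f\in\EC(k,M)$ put
$L.f=(L^\pi\times Id_M)\circ f\circ(L^\pi\times Id_M)^{-1}$.
\item Define $\kappa_n:\Cu_{k+1}(n)\times\EC(k,M)^n\to\EC(k,M)$ by
$$\kappa_n(L_1,\dots,L_n,f_1,\dots,f_n)=
 L_{\tau(1)}.f_{\tau(1)}\circ\cdots\circ L_{\tau(n)}.f_{\tau(n)},$$
where $\tau$ lists the cubes so that the heights (last coordinates) of their
bottom faces are non-decreasing. The empty composite is the identity.
\end{itemize}
\end{defn}

\begin{thm}[Budney]\label{action}
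The maps $\kappa_n$ are an action of $\Cu_{k+1}$ on $\EC(k,M)$.
\end{thm}
\begin{proof}
Say that $L_i$ and $L_j$ overlap if the interiors of $L_i^\pi(\I^k)$ and
$L_j^\pi(\I^k)$ meet. If they do not overlap then $L_i.f_i$ and $L_j.f_j$
commute. If they do, one cube lies wholly below the other. So every ordering
in which the lower cube of each overlapping pair comes first gives the same
composite. Hence $\kappa_n$ is well defined and symmetric. It is continuous on
each of the finitely many closed sets on which a given $\tau$ is allowed, so it
is continuous. The identity cube acts trivially. Finally, after substituting
configurations into the cubes $L_i$, ordering first by the outer cube and then
by the inner cube again puts the lower of each overlapping pair first. This is
associativity.
\end{proof}

The framing number of $f\in\EC(1,D^2)$ is the linking number of its core
$f(\Real\times0)$ with $f(\Real\times1)$. It is locally constant, and it is
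additive for knots placed side by side. As $\Cu_2(n)$ is connected, it is
additive under $\kappa_n$.

\begin{defn}
$\tK\subset\EC(1,D^2)$ is the little $2$-cubes object consisting of the
embeddings with framing number zero. Let $B=\I\times2D^2$. The larger space
$\E\supset\tK$ consists of the embeddings $X\to\Real^3$ with framing number
zero which are the identity outside $\I\times D^2$ and send $(-1,1)\times D^2$
into $\intr B$.
\end{defn}

The only purpose of $\E$ is to leave room around a knot for isotopy extension.

\begin{prop}\label{models}
The inclusion $\tK\to\E$ and the restriction to the core $\tK\to\K$ are
homotopy equivalences. The space $\tK$ is an ANR.
\end{prop}
\begin{proof}
Choose a smooth $\rho:\Real\to[0,1]$ supported in $\I$ and equal to $1$ on
$[-\frac12,\frac12]$. Conjugate $f\in\E$ by $(t,z)\mapsto(st,z)$ as $s$ goes
from $1$ to $\frac12$. Then compose on the left with
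$(t,z)\mapsto(t,(1-s\rho(t))z)$ as $s$ goes from $0$ to $\frac12$. This deforms
$\E$ into $\tK$ while keeping $\tK$ inside itself, which proves the first claim.

Let $\K_B\subset\K$ consist of the knots sending $(-1,1)$ into $\intr B$. The
dilations $g\mapsto s\,g(\cdot/s)$, $0<s\le1$, preserve $\K_B$ and carry any
compact subset of $\K$ into it, so $\K_B\to\K$ is a weak equivalence. The
restriction $\E\to\K_B$ is a fibration by isotopy extension \cite{Palais1}. If
the framing condition were dropped, its fibre would have the homotopy type
$\Omega SO_2\simeq\Zed$, by uniqueness of tubular neighbourhoods
\cite[\S4.5]{Hirsch}. The framing condition selects one contractible
component. So $\tK\to\K$ is a weak equivalence.

Each of $\tK$ and $\K$ is relatively open in a convex subset of a Fr\'echet
space. Such spaces are ANRs, and a weak equivalence of ANRs is a homotopy
equivalence \cite{Palais2}.
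\end{proof}

\section{The freeness of the action, by way of knot groups}

The components of $\tK$ are the oriented knot types, and $\kappa_2$ induces the
connected sum on them. A knot is prime if it is non-trivial and is not a sum
of two non-trivial knots. The prime knots form a union of components
$\Prime\subset\tK$. This section is devoted to the following result, which is
Theorem 11 of \cite{Budney}.

\begin{thm}[Budney]\label{freeness}
The maps $\kappa_n$ induce a homotopy equivalence
$$\kappa:\ \Cu_2(\Prime\sqcup\{*\})=\bigsqcup_{n\ge0}
  \Cu_2(n)\times_{S_n}\Prime^n\longrightarrow\tK.$$
In particular $\K\simeq\Cu_2(\Prime\sqcup\{*\})$.
\end{thm}

By Theorem \ref{action}, $\kappa$ is a map of little $2$-cubes objects. We begin
by describing the fundamental groupoid of its target. Paths are multiplied
from left to right.

\begin{defn}
Let $f\in\E$.
\begin{itemize}
\item The complement of $f$ is $C_f=B-f(\intr X)$. Its boundary torus is the
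union of the annuli $f(\I\times S^1)$ and $A=\partial B-\intr X$.
\item The group of $f$ is $G_f=\pi_1C_f=\pi_1(\Real^3-f(\Real\times0))$, based
at the point $p=(-1,1)\in\Real\times\mathbb C$.
\item The meridian $\mu\in G_f$ is the loop $\{-1\}\times S^1$. The longitude
$\lambda_f$ runs along $f(\I\times1)$ and returns along the arc in which $A$
meets the half-plane $\Real\times[1,\infty)$.
\item An isomorphism $G_f\to G_g$ is \emph{marked} if it sends $\mu$ to $\mu$
and $\lambda_f$ to $\lambda_g$.
\end{itemize}
\end{defn}

We take the following from classical knot theory \cite{BZ}. The manifold $C_f$
is the exterior of the corresponding knot in $S^3$; it is irreducible and
aspherical. The abelianization of $G_f$ is infinite cyclic, generated by $\mu$,
and $\lambda_f$ lies in the commutator subgroup because the framing number is
zero. For the unknot $G_f=\langle\mu\rangle$. For every other knot
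$\partial C_f$ is incompressible, so $\langle\mu,\lambda_f\rangle\cong\Zed^2$.
By additivity of the genus, every knot is a sum of finitely many primes.

For a compact $3$-manifold $N\subset\Real^3$, let $\Diff(N)$ be the group of
diffeomorphisms of $\Real^3$ supported in $N$. By uniqueness of collars it is
equivalent to the group of diffeomorphisms of $N$ fixing $\partial N$. Here are
the general theorems we quote.
\begin{itemize}
\item[(S)] $\Diff(B)$ is contractible (Hatcher \cite{Smale}).
\item[(H)] For a knot complement $C$, $\pi_i\Diff(C)=0$ for all $i>0$
(Hatcher \cite{Hatcher76} and Ivanov \cite{Ivanov}; the smooth statement is
\cite[Theorem 2]{Hatcher99}).
\item[(W)] Two diffeomorphisms between knot complements which are homotopic
rel boundary are isotopic rel boundary. A homotopy equivalence between
complements of non-trivial knots which restricts to a diffeomorphism of their
boundaries is homotopic rel boundary to a diffeomorphism (Waldhausen
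\cite[Theorems 7.1 and 6.1]{Waldhausen}).
\item[(T)] Let $N$ be a compact, orientable, irreducible $3$-manifold. Suppose
$\pi_1N$ acts on a tree without inversions and without a global fixed vertex,
and let $c\subset\partial N$ be a simple closed curve whose class fixes a
vertex. Then $N$ contains a connected, two-sided, $\pi_1$-injective, properly
embedded surface which misses $c$, is neither a sphere nor boundary-parallel,
and whose fundamental group fixes an edge (Stallings' construction, in the
form \cite[Proposition 2.3.1]{CS}).
\end{itemize}

By isotopy extension, $h\mapsto h\circ f$ is a fibration $\Diff(B)\to\E$ (its
fibres over other components being empty). So a path $\gamma$ from $f$ to $g$
can be written $\gamma(s)=h_s\circ f$ with $h_0=Id$, and $h_1$ induces a marked
isomorphism $\gamma_*:G_f\to G_g$. It depends only on the homotopy class of
$\gamma$, and concatenation of paths gives composition of isomorphisms. It can
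be computed without knowing $h_s$. If $\alpha_s$ is any continuous family of
based loops with $\alpha_s$ disjoint from the core of $\gamma(s)$, then
\begin{equation}\label{carry}
\gamma_*[\alpha_0]=[\alpha_1],
\end{equation}
by the homotopy $h_1h_s^{-1}\alpha_s$.

\begin{prop}\label{paths}
The components of $\tK$ are aspherical. For all $f,g\in\tK$, the rule
$\gamma\mapsto\gamma_*$ is a bijection from homotopy classes of paths from $f$
to $g$ to marked isomorphisms $G_f\to G_g$.
\end{prop}
\begin{proof}
By Proposition \ref{models} we may work in $\E$. By (S), the space of paths
from $f$ to $g$ is weakly equivalent to the fibre
$F=\{h\in\Diff(B):h\circ f=g\}$, a path $\gamma$ corresponding to $h_1$. When
$f=g$ this fibre is $\Diff(C_f)$, so (H) gives asphericity.

Let $j:\partial C_f\to\partial C_g$ be the identity on $A$ and $g\circ f^{-1}$
on the other annulus. By uniqueness of collars, $\pi_0F$ is the set of isotopy
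classes rel boundary of diffeomorphisms $C_f\to C_g$ extending $j$. An
isomorphism $\phi:G_f\to G_g$ is marked exactly when it is compatible with
$j_*$ on $\pi_1\partial C_f$. Since $\partial C_f$ is connected and the
complements are aspherical, each marked $\phi$ is induced by a homotopy
equivalence extending $j$, which is unique up to homotopy rel boundary. The
first half of (W) now gives injectivity, and the second gives surjectivity for
non-trivial knots. If one knot is trivial and a marked isomorphism exists, then
both are trivial and the isomorphism is unique, so any path induces it.
\end{proof}

We turn to connected sums. Cut $\I$ into $n$ equal intervals $J_1,\dots,J_n$,
numbered from the left, and let $Q\in\Cu_2(n)$ consist of the cubes
$J_i\times\I$. For a list $\ff=(f_1,\dots,f_n)$ of prime knots, write $G_\ff$
and $\lambda_\ff$ for the group and longitude of $\kappa_n(Q,\ff)$.

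The core of a knot in $\tK$ misses the half-plane $\Real\times[1,\infty)$, so
this whole half-plane may serve as base-point. The longitude $\lambda_f$ is
then just the path $f(\I\times1)$. Van Kampen's theorem gives
\begin{equation}\label{amalgam}
G_\ff=G_{f_1}*_{\langle\mu\rangle}\cdots*_{\langle\mu\rangle}G_{f_n},
\qquad \lambda_\ff=\lambda_{f_1}\cdots\lambda_{f_n},
\end{equation}
with $G_\ff=\langle\mu\rangle$ if $n=0$. No non-zero power of $\lambda_{f_i}$
lies in $\langle\mu\rangle$. By the normal form theorem for amalgams, the
$\lambda_{f_i}$ are therefore a basis of a free subgroup.

The space $\Cu_2(n)/S_n$ is equivalent to the space of $n$-point subsets of the
plane \cite[\S4]{May}, so it is a $K(\Br_n,1)$, where $\Br_n$ is the braid group
\cite{Birman}. We represent the generator $\sigma_i$ as follows. Shrink the
$i$-th cube of $Q$ to its lower half and the $(i+1)$-st to its upper half, slide
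them horizontally until they have changed places, and restore their heights.
If the cubes carry the knots $f_1,\dots,f_n$ with them, a braid $\beta$ gives a
path from $\kappa_n(Q,\ff)$ to $\kappa_n(Q,\ff')$, where $\ff'$ is a reordering
of $\ff$. We write $\beta_*:G_\ff\to G_{\ff'}$ for the induced isomorphism.

For a homomorphism $\phi$ defined on $G_\ff$, let $\phi_i$ be its restriction
to the $i$-th factor, and put $x_i=\phi(\lambda_{f_i})$.

\begin{lem}\label{exchange}
Replacing $\phi$ by $\phi\circ(\sigma_i)_*^{-1}$ has the effect
$$(\phi_i,\phi_{i+1})\longmapsto(x_i\phi_{i+1}x_i^{-1},\ \phi_i),\qquad
  (x_i,x_{i+1})\longmapsto(x_ix_{i+1}x_i^{-1},\ x_i),$$
and leaves the other $\phi_k$ and $x_k$ unchanged.
\end{lem}
\begin{proof}
Write $f=f_i$ and $g=f_{i+1}$. The knot changes only during the horizontal
slide, and only over $J_i\cup J_{i+1}$, so the other factors are unaffected.
Over $J_i\cup J_{i+1}$ the knot at time $s\in[0,1]$ is $f^s\circ g^s$. Here
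$f^s$ is a rescaled copy of $f$ moving from $J_i$ to $J_{i+1}$, and $g^s$ is a
rescaled copy of $g$ moving the other way. We apply (\ref{carry}) twice.

Represent $a\in G_f$ by a loop in $(\I\times D^2)-f(\intr X)$, and move this
loop along with $f^s$. It always misses $f^s(\intr X)$, which contains the core
of $f^s\circ g^s$. Hence $(\sigma_i)_*a=a$.

Represent $b\in G_g$ by a loop at $p$ in $\I\times D^2$ missing the core of $g$,
and move this loop along with $g^s$. Join it along $\Real\times1$ to the left
endpoint of $J_i\times1$, and call the resulting loop $\alpha_s$. As $f^s$ is
injective, $f^s\circ\alpha_s$ misses the core of $f^s\circ g^s$. For $s=0$ the
joining segment is $J_i\times1$, and $f^0\circ\alpha_0$ represents
$\lambda_fb\lambda_f^{-1}$. For $s=1$ the segment is a point, and
$f^1\circ\alpha_1=\alpha_1$ represents $b$. Hence
$(\sigma_i)_*(\lambda_fb\lambda_f^{-1})=b$.

In the new list $g$ has position $i$ and $f$ has position $i+1$, so these two
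formulas are the assertion.
\end{proof}

The second formula of the lemma is Artin's. We will use the faithfulness of
his representation \cite{Artin,Birman} in the following form.
\begin{itemize}
\item[(A)] If the moves $(x_i,x_{i+1})\mapsto(x_ix_{i+1}x_i^{-1},x_i)$ and their
inverses, performed as prescribed by a word in the $\sigma_i^{\pm1}$, return an
ordered basis of a free group to itself, then the word is trivial in $\Br_n$.
\end{itemize}

Primality enters through the next lemma.

\begin{lem}\label{prime}
Let $f$ be prime, and let $G_f$ act on a tree without inversions and with cyclic
(possibly trivial) edge stabilizers. If $\mu$ fixes a vertex, then so does $G_f$.
\end{lem}
\begin{proof}
Otherwise (T), applied to a meridian $c$, gives a surface in $C_f$ which is not
boundary-parallel. It is orientable, is not a sphere, and has cyclic
fundamental group, so it is a disc or an annulus. A disc is boundary-parallel
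because $C_f$ is irreducible with incompressible boundary. For an annulus, the
boundary curves are essential and miss $c$, so they are meridians. Capping them
with meridian discs gives a sphere in $S^3$ meeting the knot in two points. As
the knot is prime, the arc on one side of this sphere is unknotted, and the
annulus is boundary-parallel on that side. Both cases are contradictions.
\end{proof}

Let $T_\ff$ be the Bass-Serre tree of the amalgam (\ref{amalgam}) \cite{Serre}.
Its vertices are the cosets $a\langle\mu\rangle$ and $aG_{f_i}$ for
$a\in G_\ff$, and an edge joins $a\langle\mu\rangle$ to each $aG_{f_i}$. Call
$aG_{f_i}$ a vertex of \emph{type} $i$, and $a\langle\mu\rangle$ a vertex of
type $0$. The group $G_\ff$ acts preserving types. The stabilizers of edges and
of vertices of type $0$ are the conjugates of $\langle\mu\rangle$, and these
inject into the abelianization. Consequently:
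\begin{itemize}
\item[($*$)] A non-trivial element of the commutator subgroup fixes no edge and
no vertex of type $0$. In particular it fixes at most one vertex.
\end{itemize}
There are also retractions $r_i:G_\ff\to G_{f_i}$, which send each of the other
factors onto $\langle\mu\rangle$ by abelianization. They show that different
factors are not conjugate, since $G_{f_i}$ is not cyclic.

\begin{lem}\label{factors}
Let $\ff=(f_1,\dots,f_n)$ and $\bg=(g_1,\dots,g_m)$ be lists of primes, and let
$\phi:G_\ff\to G_\bg$ be a marked isomorphism. Then $n=m$, and each
$\phi(G_{f_i})$ is the stabilizer of a unique vertex $v_i$ of $T_\bg$. The types
of $v_1,\dots,v_n$ are distinct and non-zero.
\end{lem}
\begin{proof}
By Lemma \ref{prime}, $\phi(G_{f_i})$ fixes a vertex $v_i$. By ($*$) applied to
$\phi(\lambda_{f_i})$, this vertex is unique, and its stabilizer $H$ is a
conjugate of some $G_{g_k}$. By Lemma \ref{prime} again, $\phi^{-1}(G_{g_k})$
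fixes a vertex of $T_\ff$, and hence so does $\phi^{-1}(H)$. The latter group
contains $\lambda_{f_i}$, whose only fixed vertex is the coset $G_{f_i}$.
Therefore $\phi^{-1}(H)\subset G_{f_i}$, that is, $\phi(G_{f_i})=H$. The
$G_{f_i}$ are pairwise non-conjugate, so the $v_i$ have distinct types and
$n\le m$. By symmetry $n=m$.
\end{proof}

Marked isomorphisms $\psi_i:G_{f_i}\to G_{g_i}$ combine to give a marked
isomorphism $\psi_1*\cdots*\psi_n:G_\ff\to G_\bg$. The next proposition says
that up to braiding there are no others. The idea is to braid the vertices
$v_i$ as close to the base vertex as possible. The factorization
$x_1\cdots x_n$ of the longitude then traces a path in the tree without
backtracking, and there is only one such path.

\begin{prop}\label{straighten}
Every $\phi$ as in Lemma \ref{factors} has the form
$(\psi_1*\cdots*\psi_n)\circ\beta_*$, where $\beta$ is a braid taking $\ff$ to a
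reordering $\ff'$ and the $\psi_i:G_{f'_i}\to G_{g_i}$ are marked isomorphisms.
\end{prop}
\begin{proof}
The case $n=0$ is trivial. In $T_\bg$ let $o$ be the vertex
$\langle\mu\rangle$, let $w_i$ be the vertex $G_{g_i}$, and let $d$ be the
distance. Put $y_i=\lambda_{g_i}$ and $d_i=d(o,v_i)$. Among all the isomorphisms
$\phi\circ\beta_*^{-1}$ choose one for which
$$(d_1+\cdots+d_n,\ d_1,\ \dots,\ d_n)$$
is lexicographically least, and rename it $\phi:G_\ff\to G_\bg$. It suffices to
prove that $v_i=w_i$ and $x_i=y_i$ for all $i$. Since $\phi$ is marked,
\begin{equation}\label{product}
x_1\cdots x_n=y_1\cdots y_n.
\end{equation}

The move of Lemma \ref{exchange} and its inverse replace $(v_i,v_{i+1})$ by
$$(x_iv_{i+1},\ v_i)\qquad\text{and}\qquad(v_{i+1},\ x_{i+1}^{-1}v_i)$$
respectively. Set $v_0=v_{n+1}=o$. For $1\le i\le n$, minimality gives:
\begin{itemize}
\item[(i)] $d(o,x_iv_{i+1})\ge d(o,v_{i+1})$;
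\item[(ii)] $v_i$ is not on the geodesic from $o$ to $v_{i-1}$.
\end{itemize}
Indeed, (i) is trivial for $i=n$, and if it failed for $i<n$ the first move
would lower the sum. Statement (ii) is trivial for $i=1$. If it failed for
$i>1$ we would have $d_i<d_{i-1}$ and, as $x_i$ fixes $v_i$,
$$d(o,x_i^{-1}v_{i-1})\le d(o,v_i)+d(v_i,v_{i-1})=d_{i-1}.$$
The second move, applied to $(v_{i-1},v_i)$, would then lower $d_{i-1}$ without
raising the sum or changing $d_1,\dots,d_{i-2}$.

We claim that $v_i$ separates $v_{i-1}$ from $x_iv_{i+1}$. Neither of these
vertices equals $v_i$, as their types differ from its type. Let $U$ be the
component of $T_\bg-\{v_i\}$ containing $o$. By (ii), $v_{i-1}\in U$, so we must
show $x_iv_{i+1}\notin U$. If $v_{i+1}\in U$, this holds because $x_i$ fixes
$v_i$ but no edge, so that $x_iU$ is a different component. If
$v_{i+1}\notin U$, then by (i)
$$d(o,v_i)+d(v_i,x_iv_{i+1})=d(o,v_i)+d(v_i,v_{i+1})=d(o,v_{i+1})
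  \le d(o,x_iv_{i+1}),$$
so the geodesic from $o$ to $x_iv_{i+1}$ passes through $v_i$. This proves the
claim.

Put $u_0=o$ and $u_i=x_1\cdots x_{i-1}v_i$ for $1\le i\le n+1$. Translating the
claim by $x_1\cdots x_{i-1}$ shows that $u_i$ separates $u_{i-1}$ from
$u_{i+1}$. A path in a tree without backtracking is a geodesic. So
$u_1,\dots,u_n$ are distinct and lie in this order on the geodesic from $o$ to
$u_{n+1}=x_1\cdots x_no$. By (\ref{product}), the vertices of that geodesic are
$$o,\quad w_1,\quad y_1o,\quad y_1w_2,\quad y_1y_2o,\quad\dots,\quad
  y_1\cdots y_{n-1}w_n,\quad y_1\cdots y_no,$$
since this is an edge path without backtracking. Exactly $n$ of them have
non-zero type, so
\begin{equation}\label{match}
x_1\cdots x_{i-1}v_i=y_1\cdots y_{i-1}w_i\qquad(1\le i\le n).
\end{equation}

In particular $v_k$ has type $k$, so $x_k$ is conjugate into $G_{g_k}$. As $x_k$
is trivial in the abelianization, the retraction $r_i:G_\bg\to G_{g_i}$ kills it
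for $k\ne i$, just as it kills $y_k$. Applying $r_i$ to (\ref{product}) gives
$r_i(x_i)=y_i$. Now argue by induction on $i$. If $x_k=y_k$ for all $k<i$, then
(\ref{match}) gives $v_i=w_i$. Hence $x_i\in G_{g_i}$ and $x_i=r_i(x_i)=y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{freeness}]
Let $Z$ be the domain of $\kappa$. Its $n$-th piece is finitely covered by
$\Cu_2(n)\times\Prime^n$. So by Propositions \ref{models} and \ref{paths}, both
$Z$ and $\tK$ are ANRs with aspherical components. It suffices to show that
$\kappa$ is bijective on $\pi_0$ and on each $\pi_1$.

Every component of $Z$ contains a point $[Q,\ff]$. Lift a path from $[Q,\ff]$ to
$[Q,\bg]$ to the product $\Cu_2(n)\times\Prime^n$, and traverse its two
coordinates in turn. This shows that, up to homotopy, such a path consists of a
braid $\beta$ taking $\ff$ to some $\ff'$, followed by paths $\gamma_i$ in
$\Prime$ from $f'_i$ to $g_i$ with the cubes at rest. The $\gamma_i$ take place
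side by side, so the image of this path under $\kappa$ induces
\begin{equation}\label{induced}
(\gamma_{1*}*\cdots*\gamma_{n*})\circ\beta_*:\ G_\ff\longrightarrow G_\bg.
\end{equation}

Consider any path in $\tK$ from $\kappa[Q,\ff]$ to $\kappa[Q,\bg]$. By
Lemma \ref{factors} the two lists have the same length. By
Proposition \ref{straighten}, and Proposition \ref{paths} applied to the
$\psi_i$, the isomorphism induced by the path has the form (\ref{induced}). By
Proposition \ref{paths} again, the path is homotopic to the image of a path
from $[Q,\ff]$ to $[Q,\bg]$. Thus $\kappa$ is injective on $\pi_0$ and surjective
on $\pi_1$. It is surjective on $\pi_0$ because every knot is a sum of primes.

Finally, suppose that a loop at $[Q,\ff]$ becomes null-homotopic in $\tK$. Then
(\ref{induced}) is the identity, so $\beta_*^{-1}=\gamma_{1*}*\cdots*\gamma_{n*}$
sends $\lambda_{f'_i}$ to $\lambda_{f_i}$ for each $i$. By Lemma \ref{exchange},
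applied repeatedly starting from $\phi=Id$, the moves prescribed by $\beta$
return the free basis $(\lambda_{f_1},\dots,\lambda_{f_n})$ to itself. By (A),
$\beta$ is trivial. Each $\gamma_i$ is then a loop with $\gamma_{i*}=Id$, and so
is null-homotopic by Proposition \ref{paths}. Thus $\kappa$ is injective on
$\pi_1$.

The statement about $\K$ follows from Proposition \ref{models}.
\end{proof}

Only the existence of prime decompositions was used. Taking $\pi_0$ in the
theorem recovers their uniqueness.

\begin{cor}[Schubert \cite{Schubert}]
Under connected sum, $\pi_0\K$ is the free commutative monoid on the prime knot
types.
\end{cor}

\section{What comes next?}

Theorem \ref{freeness} says nothing about the homotopy type of $\Prime$. By
Proposition \ref{paths}, the component of a prime knot $f$ is a classifying
space for the group of automorphisms of $G_f$ fixing $\mu$ and $\lambda_f$.
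Budney's splicing operad \cite{Splicing} describes these components through the
JSJ-decomposition. One could ask how much of the freeness theorem for splicing
can be read from the action of these automorphisms on the tree dual to that
decomposition.

A second question concerns string links \cite{BK,BD}. Stacking them amalgamates
their groups along a non-abelian free group. The tree is still available, but
($*$) and the retractions $r_i$ both came from the fact that the amalgamated
subgroup maps isomorphically to the abelianization. It would be interesting to
find substitutes for them.

\begin{thebibliography}{99}

\bibitem{Artin} E.~Artin, \emph{Theory of braids}, Ann. of Math. \textbf{48}
(1947), 101--126.

\bibitem{BD} E.~Batelier, J.~Ducoulombier, \emph{Operadic actions on long knots
and $2$-string links}, arXiv:2005.06036.

\bibitem{Birman} J.~Birman, \emph{Braids, links, and mapping class groups},
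Ann. of Math. Studies \textbf{82}, Princeton University Press, 1974.

\bibitem{Budney} R.~Budney, \emph{Little cubes and long knots}, Topology
\textbf{46} (2007), 1--27; arXiv:math/0309427.

\bibitem{Splicing} R.~Budney, \emph{An operad for splicing}, J. Topol.
\textbf{5} (2012), 945--976.

\bibitem{BZ} G.~Burde, H.~Zieschang, \emph{Knots}, 2nd ed., de Gruyter, 2003.

\bibitem{BK} J.~Burke, R.~Koytcheff, \emph{A colored operad for string link
infection}, arXiv:1311.4217.

\bibitem{CN} G.~Corrigan, I.~Nonino, \emph{Motion groups, Legendrian links, and
non-trivial loops of embeddings}, arXiv:2610.10804.

\bibitem{CP} J.~Crisp, L.~Paris, \emph{Representations of the braid group by
automorphisms of groups, invariants of links, and Garside groups},
arXiv:math/0212138.

\bibitem{CS} M.~Culler, P.~Shalen, \emph{Varieties of group representations and
splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

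\bibitem{Goldsmith} D.~Goldsmith, \emph{The theory of motion groups}, Michigan
Math. J. \textbf{28} (1981), 3--17.

\bibitem{Gramain} A.~Gramain, \emph{Sur le groupe fondamental de l'espace des
noeuds}, Ann. Inst. Fourier \textbf{27}, no.~3 (1977), 29--44.

\bibitem{Hatcher76} A.~Hatcher, \emph{Homeomorphisms of sufficiently large
$P^2$-irreducible $3$-manifolds}, Topology \textbf{15} (1976), 343--347.

\bibitem{Smale} A.~Hatcher, \emph{A proof of the Smale conjecture}, Ann. of
Math. \textbf{117} (1983), 553--607.

\bibitem{Hatcher99} A.~Hatcher, \emph{Spaces of incompressible surfaces},
arXiv:math/9906074.

\bibitem{HatcherKnots} A.~Hatcher, \emph{Spaces of knots}, arXiv:math/9909095.

\bibitem{Hirsch} M.~Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Ivanov} N.~Ivanov, \emph{Diffeomorphism groups of Waldhausen
manifolds}, J. Soviet Math. \textbf{12} (1979), 115--118.

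\bibitem{May} J.~P.~May, \emph{The geometry of iterated loop spaces}, Lecture
Notes in Math. \textbf{271}, Springer, 1972.

\bibitem{Palais1} R.~Palais, \emph{Local triviality of the restriction map for
embeddings}, Comment. Math. Helv. \textbf{34} (1960), 305--312.

\bibitem{Palais2} R.~Palais, \emph{Homotopy theory of infinite dimensional
manifolds}, Topology \textbf{5} (1966), 1--16.

\bibitem{Schubert} H.~Schubert, \emph{Die eindeutige Zerlegbarkeit eines Knotens
in Primknoten}, Sitzungsber. Heidelberger Akad. Wiss. Math.-Nat. Kl. (1949),
no.~3, 57--104.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Waldhausen} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are
sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}
\end{document}
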